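\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Jst{J_{\mathrm{st}}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Complex structures on nonamenable coverings]{Complex structures of bounded geometry on nonamenable coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed almost complex manifold of real dimension at least four. We show that on every nonamenable covering of $M$, the lifted almost complex structure is homotopic to an integrable one which is bounded, together with all its derivatives, in the lifted metric. Such a complex structure exists even when $M$ is only stably almost complex, for instance when $M$ is any closed oriented four-manifold.

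It follows that if the fundamental group of $M$ is nonamenable, then some compact lamination by complex manifolds is a bundle over $M$ with totally disconnected fiber.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A basic problem of complex geometry is to decide which closed manifolds admit complex structures. The examples of Hopf and Calabi--Eckmann, and later LVMB and moment-angle manifolds \cite{BM}, showed how much freedom is gained by leaving the K\"ahler class. Ishida \cite{Ishida} determined the range of this method. A compact complex manifold with a maximal torus action is a quotient of a toric variety, and an even dimensional moment-angle manifold has an invariant complex structure only if its simplicial sphere is star-shaped.

Without symmetry, one expects much more. Yau's problem asks whether every closed almost complex manifold of real dimension at least six admits a complex structure. In dimension four the answer is negative \cite{VdV,Yau}. In higher dimensions the problem is open, although there are recent constructions on particular manifolds, such as $S^6$ \cite{AC} and products with $S^4$ \cite{GTY}. For open manifolds the answer is positive. This is due to Gromov, Landweber and Adachi in dimensions at most six (see \cite{Landweber,Adachi}), to Samuelsen in dimension eight (see the account in \cite{QT}), and to Qian and Tang in general.

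\begin{theo}[{\cite[Theorem A]{QT}}]\label{theo:QT}
Every almost complex structure on a manifold without boundary and without compact components is homotopic to an integrable one.
\end{theo}

A complex structure on a closed manifold $M$ is the same as a complex structure on its universal covering which is invariant under the deck group. If $\pi_1(M)$ is infinite, Theorem \ref{theo:QT} applies to this covering, but it gives no control at infinity. The purpose of this paper is to obtain the same kind of uniform estimates that an invariant structure would satisfy.

\begin{defn}
Let $\widehat M\to M$ be a covering of a closed manifold, equipped with the lift of a Riemannian metric. An almost complex structure $J$ on $\widehat M$ has \emph{bounded geometry} if $\sup_{\widehat M}|\nabla^kJ|<\infty$ for all $k\geq0$.
\end{defn}

This does not depend on the metric. If such a $J$ is integrable, then the $J$-average of the lifted metric is a complete Hermitian metric, bi-Lipschitz to the lifted one. Its injectivity radius is positive, and its curvature and torsion are bounded with all their derivatives.

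\begin{exam}[Hopf manifold]\label{exam:Hopf}
The Hopf manifold $S^{2n-1}\times S^1$ is covered by $\C^n\setminus\{0\}$ with the metric $|dz|/|z|$. The standard complex structure has bounded geometry. The end at the origin consists of infinitely many copies of one spherical shell, whose two boundary spheres have isomorphic neighborhoods.
\end{exam}

\begin{exam}[hyperbolic four-manifold]\label{exam:hyperbolic}
A closed real hyperbolic four-manifold admits no complex structure (see \cite{Wall,Kotschick}), and the same is true of its finite coverings. Nevertheless, the standard structure on the unit ball of $\C^2$ has bounded geometry for the real hyperbolic metric $2|dz|/(1-|z|^2)$.
\end{exam}

We show that the phenomenon of Example \ref{exam:hyperbolic} is general. A connected covering of a closed manifold is \emph{nonamenable} if it satisfies a linear isoperimetric inequality (see Section \ref{sec:routes}). For a regular covering this means that the deck group is nonamenable, which holds for instance when it contains a free group of rank two.

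\begin{theo}[See also Theorem \ref{theo:main}]\label{intro:main}
Let $M$ be a closed connected manifold of dimension $2n\geq4$ and let $\widehat M\to M$ be a nonamenable covering.
\begin{enumerate}
\item The lift of any almost complex structure on $M$ is homotopic, through almost complex structures of bounded geometry, to a complex structure of bounded geometry.
\item If $M$ is stably almost complex, then $\widehat M$ admits a complex structure of bounded geometry.
\end{enumerate}
\end{theo}

Thus the obstructions in dimension four, including the top obstruction to an almost complex structure, disappear on nonamenable coverings even when uniform bounds are required. Taking a limit gives a statement about compact spaces.

\begin{theo}[See also Theorem \ref{theo:lamination}]\label{intro:lamination}
Let $M$ be a closed connected stably almost complex manifold of dimension $2n\geq4$ with nonamenable fundamental group. Then there is a bundle $\mathcal M\to M$, with nonempty compact totally disconnected fiber, whose total space is a lamination by complex manifolds.
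\end{theo}

If the fiber were finite, $\mathcal M$ would be a finite covering of $M$ with a complex structure. We do not solve Yau's problem, and Example \ref{exam:hyperbolic} shows that for $n=2$ the fiber cannot always be finite.

We describe the proof. Theorem \ref{theo:QT} is used once, to make the structure on $M$ integrable outside a ball, which we call a hole. We look for a replacement of the shell in Example \ref{exam:Hopf}: a collar both of whose ends are isomorphic to the boundary of a given hole. Such a collar exists if it is allowed to have holes itself, and these can be taken from a finite list depending only on $n$. Iteration then produces a tree of holes, which has to be spread over $\widehat M$.

Moving the holes to infinity by diffeomorphisms is not enough. Each new hole would have to retrace the paths of all its ancestors, and the distortion would be unbounded. We therefore alter the structure along each path. A holomorphic tube of length $L$ is replaced by a \emph{cable}, which has at most $L$ holes, but in which every hole lies at distance $O(\log L)$ from the exit. Nonamenability provides enough room for all new holes within a further distance $O(\log L)$. For large $L$, an $L^2$-estimate puts each of these short paths inside another holomorphic tube of the same length $L$. The construction can then be repeated with constants which do not deteriorate.

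The finite list of holes is modeled on the universal saucers of Borman, Eliashberg and Murphy in contact topology \cite{BEM}. The self-similar tree resembles the leaves of Hirsch's foliation \cite{Hirsch}. The use of nonamenability to send defects to infinity goes back to Block and Weinberger \cite{BW}.

The sections are arranged as follows. In Section \ref{sec:holes} we construct the finite list of holes, and in Section \ref{sec:cables} the cables. Section \ref{sec:tubes} contains the analytic estimate. In Section \ref{sec:routes} we choose the paths along which the holes are moved. Theorem \ref{intro:main} is proved in Section \ref{sec:main}, and its consequences in Section \ref{sec:consequences}.

\section{Holes}\label{sec:holes}

Throughout, $n\geq2$ and $\Jst$ is the standard complex structure of $\C^n$. We write $z=(z_1,z')\in\C^n$ also as $(x,y)\in\R\times\R^{2n-1}$, where $x=\operatorname{Re}z_1$. Let $B_\rho\subset\R^{2n-1}$ be the closed ball of radius $\rho$, and put
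\[
T[b,c]:=[b,c]\times B_1.
\]
The \emph{axis} is the line $y=0$. If $F\co TW\to\C^n$ is a real isomorphism on each fiber, then $F^*\Jst$ is an almost complex structure on $W$. It is integrable wherever $F$ is locally the differential of a map. A relative homotopy is understood to be constant near the set in question.

\begin{defn}
A \emph{hole} $S=(Z_S,J_S)$ is a smooth closed ball $Z_S\subset\R^{2n}$, with an almost complex structure $J_S$ which is defined near $Z_S$ and integrable near $\partial Z_S$.

Let $\mathcal H$ be a set of holes. An \emph{$\mathcal H$-structure} on a manifold $W$ is an almost complex structure, together with a locally finite family of disjoint closed balls in the \emph{interior} of $W$, such that the germ along each ball is isomorphic to a member of $\mathcal H$ and the structure is integrable outside these balls. The balls are called its holes.
\end{defn}

\begin{lemm}\label{lemm:return}
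There is a finite set $\mathcal U$ of holes, depending only on $n$, with the following property. For every hole $S$, the structure $J_S$ is homotopic relative to $\partial Z_S$ to a $(\mathcal U\cup\{S\})$-structure $J'_S$ on $Z_S$.
\end{lemm}

\begin{proof}
We first define $\mathcal U$. Put $\mu:=12^{2n}$. Fix a smooth function $\varphi\co[0,\infty)\to[-\mu,1]$ which equals $-\mu$ on $[0,1]$, equals $1$ on $[2,4]$, is nonnegative on $[4,5]$, and vanishes on $[5,\infty)$. Put $Q:=[0,1]\times B_3$. Choose a smooth function $k$ on $[0,1]\times B_4$ with
\[
k(0,y)=\tfrac14,\qquad k(1,y)=\varphi(|y|)-\tfrac14,
\]
and with $\partial_xk>0$ outside a compact subset of $\Int Q$. This is possible since $k(0,y)<k(1,y)$ for $|y|\geq2$. Choose a smooth closed ball $Z\subset\Int Q$ and a positive smooth function $q_0$ which equals $\partial_xk$ outside a compact subset of $\Int Z$.

For a smooth function $g$ on $B_4$, put
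\[
w_g(x,y):=(g(y)+k(x,y),\,y).
\]
Let $F_g$ be obtained from the matrix $dw_g$ by replacing the entry $\partial_xk$ with $q_0$. It is invertible, and $S_g:=(Z,F_g^*\Jst)$ is a hole. By the Arzel\`a--Ascoli theorem, there is a finite set $\mathcal G$ of smooth functions such that every function on $B_4$ with absolute value at most $\mu^2+1$ and Lipschitz constant at most $2\mu\sup|\varphi'|$ is uniformly within $1/10$ of a member of $\mathcal G$. We set $\mathcal U:=\{S_g\mid g\in\mathcal G\}$.

Now let $S$ be given and put $\Sigma:=\partial Z_S$. The normal geodesics of a Hermitian metric identify a neighborhood of $\Sigma$, on which $J_S$ is integrable, with $(-c,c)\times\Sigma$. We take the first coordinate $s$ to be positive inside $Z_S$. Let $\delta>0$ be small and let $p_1,\dots,p_N$ be a maximal $\delta$-separated subset of $\Sigma$. Each point of $\Sigma$ is within $\delta$ of at least one $p_i$, and within $5\delta$ of at most $\mu$ of them. Define functions on $\Sigma$ by
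\[
h_0:=0,\qquad h_i:=h_{i-1}+\delta\,\varphi\bigl(\dist(\,\cdot\,,p_i)/\delta\bigr)+\frac{\delta}{2N}.
\]
Then $h_N\leq-\delta/2$, and $h_i>h_{i-1}$ outside the $2\delta$-ball around $p_i$.

Identify the tangent space of $Z_S$ at $p_i$ with $\C^n$ by a unitary map taking $\partial_s$ to $\partial_x$, and let $\exp_i\co\R^{2n-1}\to\Sigma$ be the exponential map of $\Sigma$ at $p_i$. The function $y\mapsto\delta^{-1}h_{i-1}(\exp_i\delta y)$ on $B_4$ is within $1/10$ of some $g_i\in\mathcal G$. Hence
\begin{equation}\label{eq:between}
\begin{aligned}
h_{i-1}(\exp_i\delta y)&<\delta\,(g_i(y)+k(0,y)),\\
\delta\,(g_i(y)+k(1,y))&<h_i(\exp_i\delta y).
\end{aligned}
\end{equation}
Choose $0=s_0<\dots<s_N<s_*<c/2$ and closed intervals $I_i\subset(s_{i-1},s_i)$. Identify $Q_i:=I_i\times\exp_i(\delta B_3)$ with $Q$. There is a smooth function $h\co[0,c)\times\Sigma\to(-c,c)$ such that
\begin{enumerate}
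\item $h=h_i+s-s_i$ near $s=s_i$, $h(s_*,\cdot)=0$, and $h=s$ for $s\geq c/2$;
\item $h=\delta(g_i+k)$ on $Q_i$;
\item $\partial_sh>0$ outside the boxes $Q_i$.
\end{enumerate}
Indeed, consider the layer $s_{i-1}\leq s\leq s_i$. Over the $4\delta$-ball around $p_i$, the inequalities \eqref{eq:between} allow us to extend $\delta(g_i+k)$ on both sides of $I_i$ by functions increasing in $s$. Outside the $2\delta$-ball there is an increasing interpolation from $h_{i-1}$ to $h_i$. We patch these by a partition of unity on $\Sigma$, between the radii $3\delta$ and $4\delta$. For $s\geq s_N$ we use $h_N<0$.

Let $u(s,p):=(h(s,p),p)$, and extend $u$ by the identity to $Z_S$. Let $q$ be the positive function which equals $\partial_sh$ outside the boxes and corresponds to $q_0$ on each box. Replace the entry $\partial_sh$ of $du$ with $q$, and pull back $J_S$ by the resulting bundle isomorphism. We obtain a structure $J''$ on $Z_S$. Linear interpolation from $(h,q)$ to $(s,1)$ is a homotopy from $J''$ to $J_S$ relative to the boundary. The map $u$ identifies the ball bounded by $\{s=s_*\}$ with the hole $S$, and $J''$ is integrable outside this ball and the boxes.

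It remains to adjust $J''$ on each $Q_i$. Take holomorphic charts $\chi_i$ centered at $p_i$, with the chosen unitary maps as differentials and with uniformly bounded second derivatives. As $\delta\to0$, the maps
\[
\psi_i(x,y):=\delta^{-1}\chi_i(\delta x,\exp_i\delta y)
\]
tend to the identity in $C^1$ on bounded sets, uniformly in $i$. On $Q_i$ we have $J''=(d\psi_i\circ F_{g_i})^*\Jst$. Fix a cutoff function $\beta$ on $Q$ which is $0$ near $Z$ and $1$ near $\partial Q$, and put
\[
F'_i:=F_{g_i}+d\bigl(\beta\cdot(\psi_i\circ w_{g_i}-w_{g_i})\bigr).
\]
Since $\mathcal G$ is finite, for small $\delta$ the segment from $d\psi_i\circ F_{g_i}$ to $F'_i$ consists of isomorphisms. It is constant near $\partial Q$. Moreover, $F'_i$ equals $F_{g_i}$ near $Z$ and is a differential outside $Z$. Replacing $J''$ by $(F'_i)^*\Jst$ on each box gives $J'_S$.
\end{proof}

\section{Cables}\label{sec:cables}

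A \emph{formal immersion} between manifolds of equal dimension is a pair $(f,F)$, where $f$ is a smooth map and $F$ is a fiberwise isomorphism of tangent bundles covering $f$. We use the following relative form of the immersion theorem for open manifolds (see \cite[Chapter 7]{EM}).
\begin{quote}
Let $W$ be compact, let $A\subset W$ be a compact submanifold of codimension zero containing $\partial W$, and suppose that $W\setminus A$ is connected. Let $Z\subset W\setminus A$ be a closed ball. A formal immersion with $F=df$ near $A$ is homotopic, relative to $A$, to one with $F=df$ outside a compact subset of $\Int Z$.
\end{quote}

Put $\Lambda(x,y):=(x/2,2y)$.

\begin{lemm}\label{lemm:halving}
There is a set $\mathcal C$ of three holes such that, for every integer $N\geq1$, the structure $\Jst$ on $T[-2,2N+2]$ is homotopic relative to the boundary to a $\mathcal C$-structure with the following properties.
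\begin{enumerate}
\item Near the \emph{core} $[0,2N]\times B_{1/2}$ it equals $\Lambda^*\Jst$.
\item The closure of the complement of the core consists of a left cap $T[-2,0]$, of $N$ middle blocks $[2i,2i+2]\times\{1/2\leq|y|\leq1\}$, and of a right cap $T[2N,2N+2]$. Each contains one hole, and up to translation the structure near each is independent of $i$ and $N$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose a positive smooth function $\lambda$ on $[0,1]$ which is $4$ near $[0,1/2]$ and $1$ near $1$. Consider the formal immersion
\[
f(x,y)=(x,\lambda(|y|)y),\qquad F=\operatorname{diag}(1,\lambda(|y|)\id)
\]
of $(\R/2\Z)\times B_1$ into $(\R/2\Z)\times\R^{2n-1}$. It satisfies $F=df$ near $\{|y|\leq1/2\}$, where $f=2\Lambda$, and near the boundary, where $f=\id$. Deform it, relative to these sets, so that $F=df$ outside a compact subset of the interior of a ball lying in $\{0<x<2,\ 1/2<|y|<1\}$.

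Precede this deformation by the linear deformation from the constant function $1$ to $\lambda$, and lift to $\R\times B_1$. We get a smooth path $F^t$, $0\leq t\leq1$, of periodic bundle isomorphisms, with $F^0=\id$ and with $F^t=\id$ near $|y|=1$.

Let $t(x)$ be $1$ near $[0,2N]$ and $0$ near $-2$ and $2N+2$, with profiles on the two caps which do not depend on $N$. The required structure is $(F^{t(x)})^*\Jst$. It is integrable near the boundary of each cap, so a large ball in the interior of the cap serves as its hole. Multiplying $t(x)$ by a parameter in $[0,1]$ gives the homotopy.
\end{proof}

The core is biholomorphic to the standard tube $T[0,N]$, which is less than half as long as the original one. We iterate this.

\begin{defn}
Put $L_m:=6\cdot2^m-4$, so that $L_0=2$ and $L_m=2L_{m-1}+4$. The \emph{cable} $K_m$ is the $\mathcal C$-structure on $T[0,L_m]$ defined as follows. We set $K_0=\Jst$. For $m\geq1$, take the structure of Lemma \ref{lemm:halving} with $N=L_{m-1}$, replace it on the core by $\Lambda^*K_{m-1}$, and translate by $2$.
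\end{defn}

Thus $K_m$ contains nested copies of $K_m,\dots,K_0$. It is divided into \emph{blocks}: the caps and middle blocks of levels $1,\dots,m$, and the central block $K_0$. There are only four models of blocks. The right cap of level $m$ is the \emph{last block}.

\begin{prop}\label{prop:cable}
For $m\geq1$, the cable $K_m$ is homotopic to $\Jst$ relative to the boundary and has at most $L_m$ holes. Each block is joined to the last block by a chain of at most $2m+1$ distinct blocks, in which consecutive blocks share part of a face.
\end{prop}

\begin{proof}
The homotopy is obtained by induction. There are $L_j/2$ holes of level $j$, and $\sum_{j=1}^mL_j/2\leq L_m$.

We give each block an exit point, called its \emph{gate}. Fix a unit vector $y_0\in\R^{2n-1}$. In the coordinates of the copy of $K_{j-1}$, the inner face of a middle block of level $j$ is $[i,i+1]\times\partial B_1$. Its gate is $(i+\frac12,y_0)$. The gate of a cap, or of the central block, is the center of its right face.

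Crossing the gate of a middle block or a left cap lowers the level by one. Crossing the gate of the central block, or of a right cap other than the last, leads to the right cap of the next level. Following the gates gives the required chain.
\end{proof}

We fix Riemannian metrics on the four models which fit together along their faces. We take them Euclidean near the outer boundary of the tube of each level, and equal to the pullback of the Euclidean metric by $\Lambda$ near its core. Distances in a cable will refer to the metric assembled from these.

\section{Holomorphic tubes}\label{sec:tubes}

In this section we find a standard tube of prescribed length along a path. It is essential that the constants do not depend on the length.

\begin{lemm}\label{lemm:straight}
For every $\eta>0$ there is $\varepsilon>0$ with the following property. Let $L\geq1$ and let $J$ be a complex structure on $[-6,L+6]\times B_6$ with
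\[
\|J-\Jst\|_{C^4}<\varepsilon,\qquad \|J-\Jst\|_{L^2}<\varepsilon.
\]
Then there is a $(\Jst,J)$-holomorphic embedding $G$ of $[-3,L+3]\times B_2$ into this domain with $\|G-\id\|_{C^1}<\eta$.
\end{lemm}

\begin{proof}
Let $\nu\geq0$ be a smooth convex function on $[-6,L+6]$ which vanishes on $[-5,L+5]$, equals $36$ at the endpoints, and has derivatives bounded independently of $L$. The function $\psi:=|y|^2+\nu(x)$ is uniformly strictly plurisubharmonic for $\Jst$. For small $\varepsilon$, the form $\omega:=\sqrt{-1}\,\partial_J\bar\partial_J\psi$ is therefore a K\"ahler form for $J$. It is uniformly equivalent to the Euclidean metric and has uniformly bounded Ricci curvature. The domain $\Omega:=\{\psi<25\}$ is Stein, since $-\log(25-\psi)$ is a strictly plurisubharmonic exhaustion. It contains $[-5,L+5]\times B_4$.

Choose $A$, independent of $L$ and $J$, with $A\omega+\operatorname{Ric}(\omega)\geq\omega$. H\"ormander's estimate, in the form valid for any K\"ahler metric on a Stein manifold \cite[Chapter VIII, \S6]{Demailly}, gives functions $u_j$ on $\Omega$ with
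\[
\bar\partial_Ju_j=\bar\partial_Jz_j,\qquad
\int_\Omega|u_j|^2e^{-A\psi}\omega^n\leq\int_\Omega|\bar\partial_Jz_j|^2e^{-A\psi}\omega^n.
\]
The weight is uniformly bounded, and $\bar\partial_Jz_j$ is $O(\varepsilon)$ in both $L^2$ and $C^3$. Interior elliptic estimates on balls of fixed radius show that $u=(u_1,\dots,u_n)$ is $O(\varepsilon)$ in $C^1$ on $[-4,L+4]\times B_3$. On this convex set the $J$-holomorphic map $z-u$ is $C^1$-close to the identity. Hence it is an embedding, and its image contains $[-3,L+3]\times B_2$. Let $G$ be its inverse.
\end{proof}

Put $a:=1/100$ and define two holomorphic maps, the \emph{funnels}, by
\[
E_\pm(z_1,z'):=(\pm ae^{\pm az_1},\ a^2e^{\pm az_1}z').
\]
The map $E_-$ embeds $[-6,\infty)\times B_6$ as a narrow horn with tip at the origin, lying in $\{x<0\}$. The map $E_+$ embeds $(-\infty,6]\times B_6$ as the opposite horn. For $\ell\geq5$ and $0<\rho<1$ we put
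\[
N(\ell,\rho):=T[-1,1]\cup([0,\ell]\times B_\rho)\cup T[\ell-1,\ell+1].
\]
The first and last sets in this union are the \emph{end boxes}.

\begin{lemm}\label{lemm:tube}
Let $\eta,\rho,C_0>0$ and let $L$ be sufficiently large. Suppose that $5\leq\ell\leq C_0\log L$. Let $J$ be a complex structure on $N(\ell,\rho)$ with $\|J\|_{C^4}\leq C_0$, which equals $\Jst$ on the end boxes and at the points of the axis. Put
\begin{equation}\label{eq:E}
r:=\ell/L,\qquad E(z):=rz+E_-(z)+E_+(z-(L,0)).
\end{equation}
Then there is a holomorphic embedding
\[
e\co([-3,L+3]\times B_2,\Jst)\to(N(\ell,\rho),J)
\]
with $\|e-E\|_{C^1}<\eta$. Outside the end boxes, its image lies within $7r$ of the axis.
\end{lemm}

\begin{proof}
We consider $E$ on $[-6,L+6]\times B_6$. It has the form $(h(z_1),h'(z_1)z')$, where
\[
h'(z_1)=r+a^2e^{-az_1}+a^2e^{a(z_1-L)}.
\]
Since $\operatorname{Re}h'>0$ on a convex domain, $h$ is injective and $E$ is an embedding.

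If $x\leq1/(2r)$ or $x\geq L-1/(2r)$, then $E(x,y)$ lies in an end box, and there $E^*J=\Jst$. At the remaining points $E(z)-rz$ and its derivatives are $O(e^{-a/(2r)})$. These points are mapped to within $7r$ of the axis. Since $J=\Jst$ on the axis, it follows that $E^*J-\Jst$ is $O(r)$ in $C^4$. Its $L^2$-norm is therefore
\[
O(r\sqrt L)=O\bigl(\log L/\sqrt L\,\bigr).
\]
Lemma \ref{lemm:straight} applies to $E^*J$, with an arbitrarily small error when $L$ is large. The first two derivatives of $E$ are uniformly bounded, so $e:=E\circ G$ has the stated properties.
\end{proof}

\section{Routes in a nonamenable covering}\label{sec:routes}

Let $M$ be closed and connected, and let $J_0$ be an $\{S_0\}$-structure on $M$ with one hole. Put
\[
\mathcal H:=\mathcal U\cup\mathcal C\cup\{S_0\}.
\]
For each $S\in\mathcal H$ fix the structure $J'_S$ of Lemma \ref{lemm:return}. It is an $\mathcal H$-structure. Let $k_0$ be the largest number of holes of any $J'_S$. We now make finitely many further choices, none of which depends on the length of the cable.

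\subsection*{Inside a hole}
For $S\in\mathcal H$, choose a holomorphic embedding $\chi_S$ of a neighborhood of $T[-1,1]$ into $(\Int Z_S,J'_S)$ which misses the holes. Choose an embedded arc which begins with $\chi_S([0,1]\times\{0\})$ and ends transversally on $\partial Z_S$. We require that it miss the holes and not return to the chart. Finally, choose an embedding
\[
\kappa_S\co T[-3,0]\to\Int Z_S
\]
with the following properties.
\begin{enumerate}
\item $\kappa_S=\chi_S\circ E_-$ on $T[-2,0]$.
\item The interior of $\kappa_S(T[-3,-2])$ contains all holes of $J'_S$.
\item $\kappa_S(T[-3,-2])$ misses the arc and the closure of the horn $\chi_SE_-([-1,\infty)\times B_2)$.
\end{enumerate}
To obtain $\kappa_S$, extend the horn backward and engulf the finitely many holes by fingers along disjoint arcs. In $T[-3,0]$, continue the arc of each hole of $\kappa_S^*J'_S$ to the point $(0,0)$, avoiding the holes and ending along the axis.

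\subsection*{Inside a cable}
In each of the four model blocks, choose an embedded arc to its gate from every point at which it can be entered through a gate. Choose also such an arc continuing the arc of its hole, if it has one. These arcs avoid the hole, lie in the interior of the block except at their ends, and are straight and perpendicular to the faces near the gates. By Proposition \ref{prop:cable}, each hole of $K_m$, and also the point $(0,0)$, is joined to $(L_m,0)$ by a smooth embedded curve made of at most $2m+1$ such arcs.

\subsection*{In the covering}
Fix a base point $o\in M$ outside the hole, and finitely many generators of $\pi_1(M,o)$. The fiber $V$ of a connected covering $\widehat M\to M$ over $o$ is the vertex set of a graph, whose edges are the lifts of the generators. The covering is \emph{nonamenable} if there is $c>0$ such that the $1$-neighborhood of every finite set $F\subset V$ has at least $(1+c)|F|$ elements. We assume this from now on.

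\begin{lemm}\label{lemm:Hall}
There are an integer $d$ and injections $\alpha_0,\alpha_1,\alpha_2\co V\to V$ with disjoint images, each moving every vertex a distance at most $d$.
\end{lemm}

\begin{proof}
Choose $d$ with $(1+c)^d\geq3$. Join $(v,i)\in V\times\{0,1,2\}$ to all vertices within distance $d$ of $v$. This locally finite bipartite graph satisfies the hypothesis of Hall's marriage theorem.
\end{proof}

For a word $\sigma$ in the letters $0,1$, let $\alpha_\sigma$ be the corresponding composition. The vertices $\alpha_\sigma\alpha_2(v)$ are distinct for distinct pairs $(\sigma,v)$. They form disjoint rooted binary trees, one for each $v\in V$.

In $M$, away from $o$ and the hole, choose a holomorphically embedded copy $P$ of $T[-1,1]$. Choose the following smooth embedded oriented curves outside the interior of the hole:
\begin{enumerate}
\item a loop at $o$ for each element of $\pi_1(M,o)$ of word length at most $d$;
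\item a null-homotopic loop at $o$ which passes through $P$ along its axis, in the positive direction;
\item a continuation of the arc of the hole to $o$.
\end{enumerate}
By general position, we can arrange that all these curves follow one oriented segment near $o$, that they are disjoint after branching off from it, and that only the loop in (2) meets $P$. Lifting (2) and (3) at $v\in V$ determines a lift $P_v$ of $P$ and a lift $Z_v$ of the hole.

\subsection*{Destinations}
Let $L=L_m$ be large, and let $R$ be the least integer with $2^R\geq L+k_0$. In the next section each hole is replaced by at most $L+k_0$ new holes, its \emph{children}. We assign to every hole a \emph{destination} in $V$ and an \emph{outer route} in $\widehat M$.

The initial hole $Z_v$ has destination $\alpha_2(v)$. Its outer route follows the lifted curves from $Z_v$ to $v$, then to $\alpha_2(v)$ if this vertex differs from $v$, and then to the center of $P_{\alpha_2(v)}$.

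If a hole has destination $u$, its children receive distinct destinations $w=\alpha_\sigma(u)$, where $\sigma$ has length $R$. The outer route of such a child leaves $P_u$ in the positive direction and returns to $u$. It follows the $R$ edges of the binary tree from $u$ to $w$, and ends at the center of $P_w$.

Each vertex is the destination of at most one hole, and the outer routes are embedded. At most $2^{R+1}+2$ outer routes pass through a given vertex. Routes without a common vertex are a definite distance apart. Consequently,
\begin{equation}\label{eq:flux}
\text{a thin neighborhood of an outer route meets $O(L\log L)$ outer routes.}
\end{equation}

\section{Filling the holes}\label{sec:main}

We call a family of tensors \emph{bounded} if, for every $k$, their derivatives of order $k$ have a common bound. A family of embeddings is bounded if this holds for their differentials and for the inverses of their differentials.

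\begin{prop}\label{prop:fill}
Let $M$, $J_0$ and $\widehat M$ be as in Section \ref{sec:routes}. The lift $\widehat J_0$ is homotopic, through a bounded family of almost complex structures, to an integrable one.
\end{prop}

\begin{proof}
We fix a small $\eta>0$, depending on the choices of Section \ref{sec:routes}, and afterwards a large $L=L_m$. Until the last part of the proof, all constants are independent of $L$ and of the hole being treated.

Put $\mathbf T:=T[-3,L]$. We use the Euclidean metric on $T[-3,0]$ and the metric of the cable on $T[0,L]$. There is $c_1>0$ such that the holes and the arcs chosen in these two parts, with neighborhoods of a fixed small radius, lie in
\[
\mathbf C:=[-3+c_1,L]\times B_{1-c_1}.
\]
Fix a diffeomorphism $\pi$ of $\mathbf T$ which preserves $y$, is the identity near $\partial\mathbf T$, and maps $\mathbf C$ into $\{x>L-1\}$. Linear interpolation is an isotopy from the identity to $\pi$, relative to the boundary.

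We treat the holes one at a time, in a sequence in which every hole eventually occurs and parents precede their children. Treating a hole $Z$ of type $S$ with destination $u$ will produce an embedding $b_u\co\mathbf T\to\widehat M$ and an $\mathcal H$-structure $I_u$ on $\mathbf T$, with the following properties.
\begin{enumerate}
\item[(a)] On $T[0,L]$ we have $I_u=K_m$. On $T[-3,0]$, $I_u$ is the pullback of $J'_S$ by an embedding which equals $\kappa_S$ on $T[-3,-2]$, is $C^1$-close to $\kappa_S$, and belongs to a bounded family.
\item[(b)] The structure of $\widehat M$ is changed only in $Z\cup b_u(\mathbf T)$. It becomes $(b_u\pi)_*I_u$ on $b_u(\mathbf T)$ and $J'_S$ on the rest of $Z$.
\item[(c)] In the chart $P_u$, the restriction of $b_u$ to $T[L-3,L]$ extends to a holomorphic map on $[L-3,L+3]\times B_2$ which is $2\eta$-close in $C^1$ to $E_+(z-(L,0))$.
\end{enumerate}
The holes of $(b_u\pi)_*I_u$ are the children of $Z$. There are at most $L+k_0$ of them, and they lie in $P_u$ by (c). We call $b_u(\mathbf T)$ the \emph{tube} of $Z$. One more property, its thinness, is recorded in Step 3.

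Let $Z$ be the next hole, with type $S$ and destination $w$. We describe the case in which it has a parent, with destination $u$. For an initial hole, omit the part of the construction in the parent's copy of $\mathbf T$.

\smallskip
\emph{Step 1. The route.}
Replace $J_S$ by $J'_S$ in $Z$. Regard $Z$ as a ball in the parent's copy of $\mathbf T$. Its \emph{route} starts at $\chi_S(0)$ and follows the chosen arcs to $(L,0)$. It then passes into $P_u$ by the map in (c), is bent onto the axis of $P_u$ by a fixed cutoff, and follows the outer route to the center of $P_w$.

Let $X$ be the union of $Z$, of a thin neighborhood of this route, and of a neighborhood of $P_w$. On its inner part we use the metric of $\mathbf T$ and the structure $I_u$, modified in $Z$ as above. On its outer part we use the lifted metric and $\widehat J_0$. The two parts are glued holomorphically by (c), and we interpolate the metrics there. There is a natural map
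\[
\iota\co X\to\widehat M,
\]
equal to $b_u\pi$ on the inner part and to the inclusion on the outer part.

The route consists of $O(m+R)=O(\log L)$ arcs from a finite list. The only data along it which are not taken from a finite list are those in (a) and (c). These range over bounded families, in the second case by Cauchy's estimates. Hence there are a constant $\rho>0$, a number $\ell=O(\log L)$ and an embedding
\[
\Theta\co N(\ell,\rho)\to X
\]
which takes $[0,\ell]\times\{0\}$ to the route and agrees with the charts $\chi_S$ and $P_w$ near the end boxes. Both $\Theta$ and the pullback of the complex structure belong to bounded families. We can arrange that the parts $x\leq2$ and $x\geq\ell-2$ are mapped into $Z$ and into a small neighborhood of $P_w$, respectively.

\smallskip
\emph{Step 2. Avoiding earlier tubes.}
The map $\iota$ is holomorphic for the present structure of $\widehat M$, except at the following obstacles. In the inner part they are the tubes of the siblings of $Z$ which have already been treated, together with everything inside those tubes. In the outer part they are the outer parts of earlier tubes.

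Put $r_*:=(\log L)/L$. By \eqref{eq:flux}, the image of $\Theta$ meets $O(L\log L)$ obstacles. By the choices of Section \ref{sec:routes}, for small $\rho$ it meets them only in the range $2<x<\ell-2$, and only away from their holes and their end boxes. By Step 3 for the earlier holes, the relevant part of each obstacle is covered by $O(L)$ balls of radius $O(r_*)$.

Enlarge these balls to radius $r_*\log L$ and project them to $B_\rho$, using the coordinates $\Theta$. The union of the projections has measure
\[
O\bigl(L^2\log L\cdot(r_*\log L)^{2n-1}\bigr).
\]
This tends to zero as $L\to\infty$, because $2n-1\geq3$. For large $L$ we can therefore choose $y_1\in B_{\rho/2}$ outside this union. Replace the route by the curve
\[
x\mapsto\Theta(x,\beta(x)y_1),
\]
where $\beta$ is $0$ near the end boxes and $1$ on $[2,\ell-2]$, with fixed profiles in between. The new curve stays at distance at least a constant times $r_*\log L$ from all obstacles.

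\smallskip
\emph{Step 3. The tube.}
Choose a bounded complex frame along the new curve, whose first vector is the velocity and which is the coordinate frame in both end boxes. For example, transport a normal frame by a unitary connection and correct it on an interval of fixed length at the end, using the connectedness of $GL(n-1,\C)$. This frame gives a tubular neighborhood
\[
\Psi\co N(\ell,\rho')\to X,
\]
with $\rho'>0$ a constant, which agrees with $\Theta$ on the end boxes and has complex linear differential along the axis. It belongs to a bounded family. Lemma \ref{lemm:tube} applies to the pullback of the complex structure by $\Psi$, and gives a holomorphic embedding $\Psi\circ e$.

Outside the end boxes, the image of $\Psi\circ e$ lies within $O(\ell/L)$ of a curve of length $O(\ell)$. So it is covered by $O(L)$ balls of radius $O(r_*)$, as was assumed of earlier tubes in Step 2. The constants do not depend on $y_1$. For large $L$ the image misses all obstacles, and $\iota\circ\Psi\circ e$ is a holomorphic embedding for the present structure of $\widehat M$.

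On $[-3,3]\times B_2$ the map $e$ is holomorphic and $2\eta$-close to $E_-$. Interpolate on $T[-2,-1]$, by a fixed cutoff in the chart $\chi_S$, between $\kappa_S$ on the left and $\Psi\circ e$ on the right. We get a map $\mathbf T\to X$. By \eqref{eq:E}, the part of $\Psi e(T[-1,L])$ in $Z$ is close to the union of the horn and the arc. Property (3) of $\kappa_S$ shows that our map is an embedding if $\eta$ is small and $L$ is large. Let $b_w$ be its composition with $\iota$.

\smallskip
\emph{Step 4. Inserting the cable.}
The pullback of the present structure by $b_w$ is $\Jst$ near $T[0,L]$. Replace it there by $K_m$, and call the resulting structure $I_w$. Give $b_w(\mathbf T)$ the structure $(b_w\pi)_*I_w$. This makes no change near the boundary of $b_w(\mathbf T)$. All holes of $J'_S$ were contained in $b_w(\mathbf T)$, so none is left behind. Properties (a), (b) and (c) hold for $w$; the bounds in (a) follow from Cauchy's estimates for $e$. This completes the inductive step.

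\smallskip
\emph{The limit.}
From here on $L$ is fixed, and constants may depend on it. The step for $w$ is supported in the union of $P_u$ (or an initial hole), a thin neighborhood of the outer route, and $P_w$. These sets form a locally finite family. Hence the sequence of structures is eventually constant on every compact set. Let $J$ be its limit. Every hole lies in the support of its own step, so any compact set is eventually disjoint from all holes. Therefore $J$ is integrable.

We check that the bounds do not deteriorate from one generation to the next. On $\mathbf C$, the map $b_u\pi$ involves only the fixed diffeomorphism $\pi$ and the restriction of $b_u$ to $T[L-1,L]$. By (c), these restrictions form a bounded family, whatever the ancestors of $u$ are. Hence the maps $\iota$ are local embeddings with uniform bounds. So are the maps $\Psi\circ e$: the map $E$ ranges over a compact family, and the map $G$ of Lemma \ref{lemm:straight} is bounded by elliptic regularity. Thus the embeddings $b_w$ form a bounded family.

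At each point of $\widehat M$, the infinite jet of $J$ is that of $\widehat J_0$, of $\iota_*J'_S$, or of $(b_w\pi)_*I_w$, according to the last step affecting the point. All of these belong to bounded families. So $J$ has bounded geometry.

Finally, each step consists of the homotopy of Lemma \ref{lemm:return}, the homotopy of Proposition \ref{prop:cable} and the isotopy from the identity to $\pi$, transported by $\iota$ or $b_w$. Perform the $i$-th step during the time interval $[1-2^{1-i},1-2^{-i}]$. By local finiteness this gives a homotopy from $\widehat J_0$ to $J$. The same description of jets shows that it is a bounded family.
\end{proof}

\begin{theo}\label{theo:main}
Let $M$ be a closed connected manifold of dimension $2n\geq4$ and let $\widehat M\to M$ be a nonamenable covering.
\begin{enumerate}
\item The lift of any almost complex structure on $M$ is homotopic, through a bounded family of almost complex structures, to a complex structure.
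\item If $M$ is stably almost complex, then $\widehat M$ admits a complex structure of bounded geometry.
\end{enumerate}
\end{theo}

\begin{proof}
Let $p\in M$. For Part (1), apply Theorem \ref{theo:QT} to $M\setminus\{p\}$ and cut off the homotopy near $p$. This gives a homotopy on $M$ to a structure $J_0$ with one hole, and Proposition \ref{prop:fill} applies.

For Part (2), the manifold $M\setminus\{p\}$ has the homotopy type of a complex of dimension at most $2n-1$, and the map $SO(2n)/U(n)\to SO/U$ is $(2n-1)$-connected. So $M\setminus\{p\}$ is almost complex, and it has a complex structure $J_0$ by Theorem \ref{theo:QT}. Regard a ball around $p$ as a hole $S_0$ whose structure is undefined at one interior point. The proof of Lemma \ref{lemm:return} takes place in a collar of the boundary, so it applies to $S_0$, and the puncture lies in the new copy of $S_0$. All routes avoid the other holes. Hence the construction of Proposition \ref{prop:fill} applies without change, with one puncture in every hole of type $S_0$. Each compact set is eventually disjoint from all holes, so the limit is defined everywhere. It is integrable and has bounded geometry, as before.
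\end{proof}

\section{Complex surfaces and laminations}\label{sec:consequences}

\begin{coro}
Every nonamenable covering of a closed connected oriented four-manifold admits a complex structure of bounded geometry. In particular, every finitely presented nonamenable group is quasi-isometric to a simply connected complex surface with a Hermitian metric of bounded geometry.
\end{coro}

\begin{proof}
A closed oriented four-manifold is $\mathrm{spin}^c$, hence stably almost complex. Every finitely presented group is the fundamental group of such a manifold, and is quasi-isometric to its universal covering.
\end{proof}

\begin{theo}\label{theo:lamination}
Let $M$ be a closed connected stably almost complex manifold of dimension $2n\geq4$, with universal covering $\widetilde M$. Suppose that $\Gamma=\pi_1(M)$ is nonamenable. Then there is a nonempty compact metrizable totally disconnected $\Gamma$-space $Y$ such that the leaves of
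\[
\mathcal M:=(\widetilde M\times Y)/\Gamma\longrightarrow M
\]
carry complex structures which depend continuously, with all their derivatives, on the transverse parameter. Moreover, $Y$ can be chosen so that every leaf is dense.
\end{theo}

\begin{proof}
Let $J$ be a complex structure of bounded geometry on $\widetilde M$. By the Arzel\`a--Ascoli theorem, the closure $\Omega$ of its $\Gamma$-orbit in the topology of $C^\infty$-convergence on compact sets is compact and metrizable. All its elements are integrable, since the Nijenhuis tensor depends continuously on the structure.

Choose a continuous surjection $q$ from a Cantor set $K$ onto $\Omega$. The space
\[
Y_0:=\{(y_\gamma)\in K^\Gamma\mid q(y_\gamma)=\gamma\cdot q(y_1)\text{ for all }\gamma\in\Gamma\}
\]
is nonempty, compact, metrizable and totally disconnected. The group acts on it by $(\gamma'\cdot y)_\gamma=y_{\gamma\gamma'}$, and the map $y\mapsto q(y_1)$ is equivariant. Let $Y$ be a minimal nonempty closed invariant subset of $Y_0$, and give $\widetilde M\times\{y\}$ the structure $q(y_1)$. These structures descend to $\mathcal M$. Its leaves are dense by minimality.
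\end{proof}

Nonamenability entered only through Lemma \ref{lemm:Hall}. Our method needs it, since the number of holes is multiplied at each generation. For finite coverings the conclusion of Theorem \ref{theo:main} fails when $n=2$. The remaining case seems to be the natural next step toward Yau's problem.

\begin{prob}
Let $M$ be a closed almost complex manifold. Does every infinite amenable covering of $M$ admit a complex structure of bounded geometry?
\end{prob}

\end{document}
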